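\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\LL}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[Central extensions and Bousfield's problem]{Central extensions and Bousfield's problem for metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Mikhailov determined the second homology, with rational or finite
coefficients, of the $R$-completion of a finitely presented metabelian group,
and so solved Bousfield's problem for these groups. We give a short proof of
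their theorem. The commutator pairing and the Artin--Rees lemma are used to
show that every central extension of the completion by the coefficient group
is pulled back from a fixed nilpotent quotient.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the second homology of completions of metabelian groups.
Throughout, $R$ is either a ring $\ZZ[J^{-1}]\subseteq\QQ$, where $J$ is a set
of primes, or a ring $\ZZ/n$. For a group $G$ put $\gamma_1^R=G$ and
$$
\begin{array}{lll}
\gamma^R_{i+1}=[\gamma^R_i,G], & t_iG=(G/\gamma^R_i)\otimes R &
\text{if } R\subseteq\QQ,\\[2pt]
\gamma^R_{i+1}=[\gamma^R_i,G]\,(\gamma^R_i)^n, & t_iG=G/\gamma^R_i &
\text{if } R=\ZZ/n,
\end{array}
$$
where $-\otimes R$ is the localization of nilpotent groups. The $R$-completion
of $G$ is $\hat G_R=\varprojlim t_iG$. Its homology is always that of the
underlying discrete group. The following question is Problem 4.10 of
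\cite{Bousfield}.

\medskip\noindent{\bf Problem.} {\em Let $R=\QQ$ or $R=\ZZ/n$. Does the
$HR$-localization $E^RG$ of a finitely presented group $G$ coincide with
$\hat G_R$?}

\medskip
The answer is negative for non-cyclic free groups \cite{IM-p,IM-Q}. It is
positive for finitely generated solvable groups of finite Pr\"ufer rank
\cite{Ivanov}, and for finitely presented metabelian groups, whose rank can be
infinite. The latter result belongs to Ivanov and Mikhailov \cite{IM}. Our aim
is to give a simpler proof of it in the full form obtained there. Write
$$\Phi_i^RH_2(G,K)={\rm Ker}\big(H_2(G,K)\to H_2(G/\gamma^R_{i+1},K)\big)$$
for the $R$-version of the Dwyer filtration \cite{Dwyer}.

\medskip\noindent{\bf Theorem} (\cite[8.1, 9.1, 9.2]{IM}). {\em Suppose that
$G$ is metabelian and finitely presented, and that $K$ is an Artinian quotient
of the ring $R$. Then:
\begin{enumerate}
\item $H_2(\hat G_R,K)\cong\varprojlim H_2(t_iG,K)\cong
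\varprojlim H_2(G/\gamma_i^R,K)$ via the natural maps;
\item the map $H_2(G,K)\to H_2(\hat G_R,K)$ is onto, and its kernel is
$\Phi_i^RH_2(G,K)$ for all large $i$;
\item if $R=\QQ$ or $R=\ZZ/n$, then $E^RG\to\hat G_R$ is an isomorphism.
\end{enumerate}}

\medskip
The only earlier proof known to us is that of \cite{IM}. It compares, term by
term, the Lyndon--Hochschild--Serre spectral sequences of $\hat G_R$ and of the
groups $t_iG$. This needs derived inverse limits, an explicit formula for the
action of the completed abelianization, its homology with twisted coefficients,
a reduction from $n$ to its prime factors, and the Bieri--Strebel theory of tame
modules \cite{BS}. None of these is used below.

Instead we take a central extension of $\hat G_R$ by $K$ and look in it for a
large normal subgroup that meets $K$ trivially. Let $\hat M$ be the completion of
$M=[G,G]$. It is a module whose topology is given by the powers of an ideal $I$.
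We first show that the preimage $V$ of some $\hat MI^k$ in the extension is
abelian. Then $V$ is a module, and the Artin--Rees lemma shows that some $VI^l$
meets $K$ trivially. It follows that $H_2(\hat G_R,K)$ embeds in $H_2(t_iG,K)$
for large $i$, and the theorem is a formal consequence of this.

Several ingredients have earlier sources. From \cite{IM} we keep the description
of $\hat M$ as a module, the idea that finite presentability enters through the
finiteness of a twisted square of $M$, and the concluding use of the five-term
sequence, which goes back to Stallings \cite{Stallings}. Ivanov \cite{Ivanov}
also derives surjectivity on $H_2$ from the continuity of cohomology classes.
The two steps above have classical counterparts for finitely generated groups:
Groves' theorem that finitely presented centre-by-metabelian groups are
abelian-by-polycyclic \cite{Groves}, and arguments of Artin--Rees type for
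residual finiteness, which originate with Hall \cite{Hall}. Groves' theorem and
residual finiteness are combined in \cite[Theorem 5.1]{TBK} to study $H_2(G,\ZZ)$.
These results do not apply to extensions of $\hat G_R$, which are in general
uncountable and carry no given topology, and we do not use them.

Section 2 contains the commutative algebra, and Section 3 describes $\hat G_R$.
The two types of ring $R$ are treated together after that. Section 4 is the only
place where a finite presentation is needed, and the argument there also gives
the theorem under a weaker hypothesis (Remark \ref{rem_weaker}). Section 5 is
the core of the proof. Part (1) of the theorem is deduced in Section 6, and
parts (2) and (3) in Section 7.

\section{Completions and extensions of modules.}

Let $\LL$ be a commutative Noetherian ring, $I$ an ideal, and
$\hat\LL=\varprojlim\LL/I^i$. We use the following standard facts
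\cite[Chapter 10]{AM}. The ring $\hat\LL$ is Noetherian, and the elements of
$1+I$ become invertible in it. For a finitely generated $\LL$-module $X$, the
completion $\hat X=\varprojlim X/XI^i$ equals $X\otimes_\LL\hat\LL$, and
$\hat X/\hat XI^i=X/XI^i$.

In the next lemma $V$ is only a $\LL$-module, and it need not be finitely
generated.

\begin{Lemma}\label{lemma_AR}
Let $N$ be a finitely generated $\hat\LL$-module. There is $l\geq1$ such that
$Z\cap VI^l=0$ for every exact sequence of $\LL$-modules $Z\mono V\epi N$ with
$ZI=0$.
\end{Lemma}

\begin{proof}
Let $I=(\lambda_1,\dots,\lambda_d)$ and consider the $\hat\LL$-submodule
$$Y=\big\{(y_1,\dots,y_d)\in N^d\ \big|\ \textstyle\sum y_j\lambda_j=0\big\}.$$
The Artin--Rees lemma for the ideal $I\hat\LL$ of $\hat\LL$ gives $l\geq 1$ with
$Y\cap N^dI^{l-1}\subseteq YI$.

Given an exact sequence as in the statement, define $\phi:Y\to Z$ by
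$\phi(y)=\sum v_j\lambda_j$, where $v_j\in V$ is a lift of $y_j$. Since $ZI=0$,
the value does not depend on the lifts. Hence $\phi$ is $\LL$-linear, and
$\phi(YI)\subseteq ZI=0$. An element $z\in Z\cap VI^l$ can be written as
$\sum v_j\lambda_j$ with $v_j\in VI^{l-1}$. The images of the $v_j$ form an element
$y\in Y\cap N^dI^{l-1}\subseteq YI$, so $z=\phi(y)=0$.
\end{proof}

\section{The completion of a metabelian group.}

From now on $G$ is a finitely generated metabelian group, $\hat G=\hat G_R$, and
$K$ is an Artinian quotient of $R$. Thus $K$ is $\QQ$ or a ring $\ZZ/m$. Put
$$M=[G,G],\qquad A=G/M.$$
Conjugation makes $M$ a right $\ZZ[A]$-module, generated by the commutators of
the generators of $G$. Let $S=R$ if $R\subseteq\QQ$ and $S=\ZZ$ if $R=\ZZ/n$, and
put
$$\LL=S[A],\qquad I={\rm Ker}(\LL\epi R),\qquad \hat\LL=\varprojlim\LL/I^i,$$
where $\LL\epi R$ sends $A$ to $1$. The ring $\LL$ is Noetherian. Since
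$S\subseteq \QQ$, every additive map between $S$-modules is $S$-linear.

For $R\subseteq\QQ$ we need two properties of the functor $-\otimes R$ on
nilpotent groups \cite[Chapter I]{HMR}. It is exact, and it agrees with the
tensor product on abelian groups. Also, $X\to X\otimes R$ induces an isomorphism
on homology with trivial coefficients in any $R$-module. So, for either type of
$R$,
\begin{equation}\label{eq_loc}
H_*(G/\gamma_i^R,K)\cong H_*(t_iG,K).
\end{equation}

For $i\geq 2$ let $M_i$ be the kernel of $t_iG\epi t_iA$. It equals
$(M/\gamma_i^R)\otimes R$ if $R\subseteq\QQ$, and it is the image of $M$ if
$R=\ZZ/n$. The groups $M_i$ are abelian and the maps $M_{i+1}\to M_i$ are onto.
Passing to the limit, we get an exact sequence
$$0\longrightarrow\hat M\longrightarrow\hat G\longrightarrow\hat A
\longrightarrow1,\qquad \hat M=\varprojlim M_i.$$
Here $\hat A=A\otimes R$ if $R\subseteq\QQ$, and $\hat A=A\otimes\hat\ZZ_n$ with
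$\hat\ZZ_n=\prod_{p\mid n}\ZZ_p$ if $R=\ZZ/n$. The group $A$ acts on $\hat M$ by
conjugation, through the map $A\to\hat A$.

\begin{Proposition}\label{prop_structure}
The action of $A$ on $\hat M$ extends to a $\hat\LL$-module structure, and
$\hat M$ is generated over $\hat\LL$ by the image of $M$. In particular, it is
finitely generated. For each $r\geq 0$ the subgroup $\hat MI^r$ is normal in
$\hat G$, and
\begin{enumerate}
\item if $R\subseteq\QQ$, then $\hat G/\hat MI^r=t_{r+2}G$;
\item if $R=\ZZ/n$, then $\hat G$ is profinite, and $\hat MI^r$ is closed and has
finite index in $\hat M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $R\subseteq\QQ$ and $X=M\otimes R$. The subgroup $\gamma^R_{i+2}$ is the
product of $M$ with the $i$th power of the augmentation ideal of $\ZZ[A]$. Hence
$M_{i+2}=X/XI^i$ as an $A$-module, and $\hat M=\hat X=X\otimes_\LL\hat\LL$. The
kernel of $\hat G\epi t_{r+2}G$ is that of $\hat X\epi X/XI^r$, which is
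$\hat MI^r$.

Let $R=\ZZ/n$. The ideal $I$ is generated by $n$ and the elements $a-1$,
$a\in A$. So $MI^i\subseteq\gamma^R_{i+1}$ by induction, and $M_i$ is a module
over the finite ring $\LL/I^i$. Therefore $M_i$ and $t_iG$ are finite, and
$\hat M$ is a compact module over the compact ring $\hat\LL$. A finite generating
set of $M$ spans over $\hat\LL$ a dense compact submodule, that is, all of
$\hat M$. The submodule $\hat MI^r$ is finitely generated, hence compact. The
quotient $\hat M/\hat MI^r$ is finitely generated over $\LL/I^r$, hence finite.

In both cases $\hat G$ acts on $\hat M$ through the abelian group $\hat A$. So it
acts $\LL$-linearly and preserves $\hat MI^r$.
\end{proof}

We identify $H^2(X,K)$ with the set of classes of central extensions
$K\mono\Gamma\overset{\pi}\epi X$. If $L$ is a normal subgroup of $\Gamma$, then
\begin{equation}\label{eq_inflation}
L\cap K=1\quad\Longrightarrow\quad
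\text{the class of $\Gamma$ is inflated from $X/\pi(L)$,}
\end{equation}
because $\Gamma$ is then the pullback of the extension
$K\mono\Gamma/L\epi X/\pi(L)$.

The following lemma has content only for $R=\ZZ/n$. For prime $n$ it is a special
case of Mislin's theorem on pro-$p$ groups that are poly-$\ZZ_p$ by finite (see
\cite[Section 2]{FKRS}). We prove it directly.

\begin{Lemma}\label{lemma_top}
For each $r$ there is $i$ such that every class in $H^2(\hat G,K)$ inflated from
$\hat G/\hat MI^r$ is inflated from $t_iG$.
\end{Lemma}

\begin{proof}
If $R\subseteq\QQ$, take $i=r+2$. Let $R=\ZZ/n$. By Proposition
\ref{prop_structure}, the profinite group $Q=\hat G/\hat MI^r$ has a finite
normal subgroup $F$ with $Q/F\cong\hat\ZZ_n^d$ for some $d$. Choose an open
normal subgroup $U$ of $Q$ with $U\cap F=1$. It is isomorphic to an open subgroup
of $\hat\ZZ_n^d$. So $U$ is torsion-free abelian, and $U^{n^2}$ is open and normal
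in $Q$. Choose $i$ so that $\hat G\to Q/U^{n^2}$ factors through $t_iG$.

Let $K\mono\Gamma\epi Q$ be a central extension and $\tilde U$ the preimage of
$U$. Commutators of elements of $\tilde U$ lie in $K$. Since $nK=0$ and $n$
divides $\binom{n^2}{2}$, we have
$$(xy)^{n^2}=x^{n^2}y^{n^2}[y,x]^{\binom{n^2}{2}}=x^{n^2}y^{n^2}
\qquad(x,y\in\tilde U).$$
Thus $L=\{x^{n^2}\mid x\in\tilde U\}$ is a normal subgroup of $\Gamma$ with image
$U^{n^2}$. If $x^{n^2}\in K$, then $x\in K$ because $U$ is torsion-free, and so
$x^{n^2}=1$. By \eqref{eq_inflation}, the class of $\Gamma$ is inflated from
$Q/U^{n^2}$.
\end{proof}

\section{Exterior and tensor squares.}

Consider the coinvariants of the diagonal actions of $A$:
$$T=(M\otimes M)_A,\qquad W=(\wedge^2M)_A.$$
The group $T$ is a $\ZZ[A]$-module under $(x\otimes y)a=xa\otimes y$. It is
finitely generated as a module, by the tensors of pairs of generators of $M$.

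The next proposition is known: it follows from \cite{BS}, as in
\cite[Section 7]{IM}. For the general passage from exterior to tensor powers, due
to Bieri, Groves and Kochloukova, see \cite{Kochloukova}. In our case a single
identity is enough.

\begin{Proposition}\label{prop_T}
If $G$ is finitely presented, then $T$ is a finitely generated abelian group.
\end{Proposition}

\begin{proof}
Since $\ZZ[A]$ is Noetherian, $H_2(A,M)$ is a finitely generated $\ZZ[A]$-module.
The action on it is trivial, so it is a finitely generated abelian group. So are
$H_3(A,\ZZ)$ and, by finite presentability, $H_2(G,\ZZ)$. In the
Lyndon--Hochschild--Serre spectral sequence of $M\mono G\epi A$ we have
$E^2_{0,2}=W$. The differentials arriving at this position come from
$E^2_{2,1}=H_2(A,M)$ and from a subgroup of $E^2_{3,0}=H_3(A,\ZZ)$, while
$E^\infty_{0,2}\subseteq H_2(G,\ZZ)$. Hence $W$ is finitely generated.

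Define $\delta:W\to T$ by $\delta(x\wedge y)=x\otimes y-y\otimes x$. For $a\in A$
the relation $ya\otimes xa=y\otimes x$ in $T$ gives
\begin{equation}\label{eq_identity}
(x\otimes y)(a^2-1)=\delta(xa\wedge y)\,a-\delta(x\wedge y).
\end{equation}
So $T(a^2-1)$ lies in the finitely generated abelian group
$\delta(W)a+\delta(W)$. If $a_1,\dots,a_s$ generate $A$, then
$T/\sum_jT(a_j^2-1)$ is a finitely generated module over the finite group $A/A^2$.
It is therefore a finitely generated abelian group, and so is $T$.
\end{proof}

\section{Central extensions of the completion.}

In the rest of the paper $G$ is finitely presented and metabelian.

\begin{Proposition}\label{prop_main}
There is $r$ such that every class in $H^2(\hat G,K)$ is inflated from
$\hat G/\hat MI^r$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop_T}, the $\LL$-module $T_K=T\otimes K$ has finite length
over $K$. Hence $T_KI^k=T_KI^{k+1}$ for some $k$. By Nakayama's lemma
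\cite[Corollary 2.5]{AM}, there is $u\in1+I$ with
\begin{equation}\label{eq_u}
T_KI^ku=0.
\end{equation}
Put $N=\hat MI^k$, let $l$ be given by Lemma \ref{lemma_AR} for $N$, and put
$r=k+l$.

Let $K\mono\Gamma\overset{\pi}\epi\hat G$ be a central extension, and put
$\tilde M=\pi^{-1}(\hat M)$ and $V=\pi^{-1}(N)$.

\smallskip
{\em Step 1: $V$ is central in $\tilde M$.} The commutator in $\tilde M$ induces
a biadditive map
$$\beta:\hat M\times\hat M\longrightarrow K.$$
It is invariant under the diagonal action of $A$, since $K$ is central in
$\Gamma$. Write $\bar x$ for the image in $\hat M$ of $x\in M$, and fix
$\mu,\nu\in\hat\LL$. As $\hat\LL$ is commutative, the map
$(x,y)\mapsto\beta(\bar x\mu,\bar y\nu)$ on $M\times M$ is again biadditive and
$A$-invariant. So it defines a $K$-linear map $f:T_K\to K$. We have
$$f\big((x\otimes y\otimes1)\lambda\big)=\beta(\bar x\mu\lambda,\bar y\nu)
\qquad(\lambda\in\LL),$$
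because this holds for $\lambda\in A$ and both sides are $S$-linear in $\lambda$.
By \eqref{eq_u}, the left side vanishes for $\lambda\in uI^k$. The elements
$\bar x\mu$ generate $\hat M$ as an abelian group, so
$\beta(\hat MuI^k,\hat M)=0$. Finally, $\hat Mu=\hat M$ because $u$ is invertible
in $\hat\LL$. Thus $\beta(N,\hat M)=0$, as required.

\smallskip
{\em Step 2: $L=VI^l$ is a normal subgroup of $\Gamma$ with $L\cap K=1$.} By
Step 1, the normal subgroup $V$ is abelian, and $\Gamma$ acts on it through
$\Gamma/\tilde M=\hat A$. It is an $S$-module, since a prime that acts bijectively
on $K$ and on $N$ does so on $V$. So the map $A\to\hat A$ makes $V$ a
$\LL$-module, and $K\mono V\epi N$ is an exact sequence of $\LL$-modules. We have
$KI=0$, because $K$ is an $R$-module with trivial action of $A$. Lemma
\ref{lemma_AR} now gives $L\cap K=1$. Since $\hat A$ is abelian, $\Gamma$ acts on
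$V$ by $\LL$-linear maps, so $L$ is normal.

\smallskip
We have $\pi(L)=NI^l=\hat MI^r$, and it remains to apply \eqref{eq_inflation}.
\end{proof}

\begin{Corollary}\label{cor_inj}
The map $\rho_i:H_2(\hat G,K)\to H_2(t_iG,K)$ is injective for all large $i$.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop_main} and Lemma \ref{lemma_top}, the map
$H^2(t_iG,K)\to H^2(\hat G,K)$ is onto for some $i$, and hence for all larger $i$.
The ring $K$ is self-injective, so $H^2(X,K)={\rm Hom}_K(H_2(X,K),K)$ naturally in
the group $X$. Thus every $K$-linear map $H_2(\hat G,K)\to K$ factors through
$\rho_i$. Such maps separate points, because every cyclic $K$-module embeds in the
injective module $K$.
\end{proof}

\section{Passing to the limit.}

We identify $H_2(G/\gamma_i^R,K)$ with $H_2(t_iG,K)$ by \eqref{eq_loc}, and denote
by $P_i$ the image of $H_2(G,K)$ in this group.

\begin{Theorem}\label{theorem_limit}
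For all large $i$ the map $\rho_i$ is an isomorphism of $H_2(\hat G_R,K)$ onto
$P_i$. Moreover, the natural maps give isomorphisms
$$H_2(\hat G_R,K)\cong\varprojlim H_2(t_iG,K)\cong
\varprojlim H_2(G/\gamma_i^R,K).$$
\end{Theorem}

\begin{proof}
The five-term sequences of $G\epi G/\gamma^R_i$ and of
$G/\gamma^R_{i+1}\epi G/\gamma^R_i$ give a commutative diagram with exact rows
$$
\begin{array}{ccccc}
H_2(G,K)&\longrightarrow&H_2(G/\gamma^R_i,K)&\longrightarrow&
(\gamma^R_i/[\gamma^R_i,G])\otimes K\\[2pt]
\downarrow&&\|&&\downarrow\\[2pt]
H_2(G/\gamma^R_{i+1},K)&\longrightarrow&H_2(G/\gamma^R_i,K)&\longrightarrow&
(\gamma^R_i/\gamma^R_{i+1})\otimes K.
\end{array}
$$
The right vertical map is an isomorphism by the definition of $\gamma^R_{i+1}$.
Hence
\begin{equation}\label{eq_P}
P_i={\rm Im}\big(H_2(t_{i+1}G,K)\to H_2(t_iG,K)\big).
\end{equation}
The map $G\to t_iG$ factors as $G\to\hat G\to t_{i+1}G\to t_iG$. So the image of
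$\rho_i$ contains $P_i$, and by \eqref{eq_P} it is contained in $P_i$. Together
with Corollary \ref{cor_inj}, this proves the first assertion. The second one
follows, since $\varprojlim H_2(t_iG,K)=\varprojlim P_i$ by \eqref{eq_P}.
\end{proof}

For a prime $p$, the group $\hat G_{\ZZ/p}$ is the pro-$p$ completion $\hat G_p$,
and its continuous homology is the inverse limit of the homology of the finite
groups $t_iG$. So we recover \cite[Corollary 8.2]{IM}, which concerns a question
of \cite{FKRS}.

\begin{Corollary}
The comparison map $H_2(\hat G_p,\ZZ/p)\to H_2^{\rm cont}(\hat G_p,\ZZ/p)$ is an
isomorphism.
\end{Corollary}

\section{Bousfield's problem.}

\begin{Theorem}\label{theorem_Bousfield}
For all large $i$ the completion map gives an exact sequence
$$0\longrightarrow\Phi_i^RH_2(G,K)\longrightarrow H_2(G,K)\longrightarrow
H_2(\hat G_R,K)\longrightarrow0.$$
\end{Theorem}

\begin{proof}
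By Theorem \ref{theorem_limit}, the isomorphism $\rho_{i+1}$ identifies
$H_2(G,K)\to H_2(\hat G_R,K)$ with $H_2(G,K)\epi P_{i+1}$. The kernel of the latter
map is $\Phi^R_iH_2(G,K)$.
\end{proof}

\begin{Corollary}
If $R=\QQ$ or $R=\ZZ/n$, then $E^RG\to\hat G_R$ is an isomorphism.
\end{Corollary}

\begin{proof}
By \cite{Bousfield}, the natural map $E^RG\to\hat G_R$ is an isomorphism as soon
as $G\to\hat G_R$ induces an isomorphism on $H_1(-,R)$ and an epimorphism on
$H_2(-,R)$. The second condition is Theorem \ref{theorem_Bousfield} with $K=R$.

For the first, note that $\hat\LL=\LL+I\hat\LL$. So, by Proposition
\ref{prop_structure}, the $S$-module $\hat M$ is generated by $\hat MI$ and the
image of $[G,G]$. Both die in $H_1(\hat G,R)$. Hence
$H_1(\hat G,R)=\hat A\otimes R=A\otimes R=H_1(G,R)$.
\end{proof}

\begin{Remark}\label{rem_weaker}
Finite presentability was used only to know that $T\otimes K$ is finitely
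generated over $K$. For this it is enough that $G$ be a finitely generated
metabelian group with $H_2(G,K)$ finitely generated over $K$. Indeed, the spectral
sequence in the proof of Proposition \ref{prop_T}, taken with coefficients in $K$,
shows that $H_2(M,K)_A$ is finitely generated. The universal coefficient theorem
gives an exact sequence
$$H_1(A,{\rm Tor}(M,K))\longrightarrow W\otimes K\longrightarrow H_2(M,K)_A.$$
Its first term is finitely generated over $K$, since ${\rm Tor}(M,K)$ is a
finitely generated $K[A]$-module. So $W\otimes K$ is finitely generated, and
\eqref{eq_identity} gives the same for $T\otimes K$. Theorems \ref{theorem_limit}
and \ref{theorem_Bousfield} therefore hold under this weaker hypothesis.
\end{Remark}

\end{document}
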